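\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}

\title{A constant threshold is the optimal selection rule for maximum likelihood estimation of extremes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Likelihood inference on a tail begins with a choice of the observations to keep: block maxima (BM), the few largest values of each block, peaks over a threshold (POT), or a censored variant. We determine the best choice. We consider the rules that scan the sample downwards and may censor any unseen observation at any stopping time. Under the usual second order condition, the maximum likelihood estimator (MLE) is asymptotically normal for each of them, and its limit depends on the rule only through a monotone retention profile. Our main result is a sharp inequality between bias and information. For every extreme value index $\gamma>-1/2$, a rule whose profile is not that of a constant threshold is dominated by a constant threshold, which has the same asymptotic variance and a strictly smaller asymptotic bias for all second order parameters $\rho<0$ at once. This holds for the index and for extreme quantiles. In particular the BM-MLE is asymptotically inadmissible. For the index, it remains so for geometrically mixing time series.
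\end{abstract}

\noindent{\bf Key words}: block maxima method, Chebyshev system, extreme quantile, extreme value index, maximum likelihood estimator, optimal design, peaks-over-threshold method.

\section{Introduction}

A statistical analysis of extremes discards most of the data. The Block Maxima (BM) method \cite{G58} keeps the largest value of each block and fits a Generalized Extreme Value (GEV) distribution. The Peaks-Over-Threshold (POT) method \cite{BdH74,P75} keeps whatever exceeds a high level. Between them lie the method of the $j$ largest values per block \cite{S86} and left-censored maxima \cite{PW83,BD26}. All of these rest on the same domain of attraction condition, and it is an old question which of them makes the best use of the sample.

Early comparisons, such as that of Cunnane \cite{C73}, treated the limit model as exact. Keeping more observations then always helps, so a complete comparison has to weigh variance against the bias of the limit approximation. For the maximum likelihood estimator (MLE) under POT, this bias was found by Smith \cite{S87} and by Drees, Ferreira and de Haan \cite{DFdH04}. Under BM it was found by Ferreira and de Haan \cite{FdH15} for probability weighted moments, and by Dombry and Ferreira \cite{DF19} for the MLE. Dombry and Ferreira plotted their formulas over a bounded range of the extreme value index $\gamma$ and of the second order parameter $\rho$. On that range, the BM-MLE showed a smaller variance than the POT-MLE, a larger bias, and a larger optimal mean square error. The review of B\"ucher and Zhou \cite{BZ21} finds no general winner, because BM can converge faster than the usual POT estimators when $\rho<-1$, and it leaves the efficiency comparison for time series open. To our knowledge, the ordering seen in the plots has not been proved, and it is not known whether some other way of selecting the data beats both methods.

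This paper solves the selection problem. We allow every rule that reads the sample from the top and, on the basis of what it has seen, censors some of the remaining observations. We first prove one limit theorem for all these rules (Theorem~\ref{th:clt}). It contains the asymptotic normality of the BM-MLE proved in \cite{DF19}, and it shows that a rule acts only through a non-increasing function $p$, its retention profile. We then optimize over $p$ (Theorem~\ref{th:opt}). If $\mathrm{VAR}$ and $\mathrm{BIAS}$ are the asymptotic variance and bias coefficient of the MLE of $\gamma$, then
\begin{equation}\label{eq:intro}
\mathrm{BIAS}\cdot\mathrm{VAR}^{-\rho}\ \ge\ \frac{(1+\gamma)^{1-2\rho}}{(1-\rho)(1+\gamma-\rho)}\qquad\text{for all }\gamma>-\tfrac12,\ \rho<0,
\end{equation}
with equality only for the profile of a constant threshold. An analogous inequality holds for extreme quantiles. Every other rule is therefore dominated by a threshold, which can be chosen without knowing $\rho$. There is no exception for $\rho<-1$: once the exceedances are fitted with the same GEV tail as the maxima, the advantage of BM in that range disappears. Serial dependence does not restore it either. For geometrically mixing series, the BM-MLE of $\gamma$ is dominated by a threshold applied to the maxima of short stretches (Theorem~\ref{th:ts}).

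The bias is essential here. A constant threshold gives the \emph{least} information on $\gamma$ per retained observation (Section~\ref{sec:comp}), and in well specified lifetime models progressive censoring often improves on ordinary censoring \cite{HCBK05}. Our theorem says that in the tail this gain in information never pays for the bias that comes with it. It concerns estimators that maximize the likelihood of the selected data. We make no claim about pseudo-likelihoods based on overlapping blocks \cite{BS18s,OZ20,BH25} or about kernel estimators \cite{CDM85}.

Several tools are borrowed. We treat selection as censoring and use the likelihood theory of counting processes \cite{B84,ABGK93}, in which information is expressed through hazard rates \cite{EJ90}. The passage from a concave local likelihood to the MLE follows \cite{DF19}. The optimization starts from a first order condition of the Kiefer--Wolfowitz type \cite{KW60} and counts zeros in a Chebyshev system \cite{KS66}. Its new ingredients are a differential equation that every optimal profile must satisfy, and a mixture formula that prevents mass from escaping to infinity.

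Section~\ref{sec:main} defines selection rules and states the two main theorems. Section~\ref{sec:comp} compares variances, biases and mean square errors, and treats time series. The proofs are in Section~\ref{sec:proofs}. Appendix~\ref{app:A} contains explicit formulas and Appendix~\ref{app:B} bounds the derivatives of the likelihood.

\section{Asymptotic behaviour of the MLE under a selection rule}\label{sec:main}

\subsection{Framework and notation}

Let $X_1,\dots,X_n$ be i.i.d.\ with distribution function $F$, and let $V=(-1/\log F)^{\leftarrow}$. We work under the conditions of \cite{DF19}.
\begin{itemize}
\item Second order condition: there are $\gamma>-1/2$, $\rho\le0$, a function $a>0$ and a function $A\to0$ of constant sign such that, for $x>0$,
\begin{equation}\label{eq:so}
\lim_{t\to\infty}\frac1{A(t)}\left(\frac{V(tx)-V(t)}{a(t)}-\frac{x^\gamma-1}{\gamma}\right)=H(x):=\int_1^xy^{\gamma-1}\int_1^yu^{\rho-1}\,du\,dy .
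\end{equation}
\item Growth condition: for a reference block size $m=m_n$ and $k=n/m$,
\begin{equation}\label{eq:growth}
m\to\infty,\qquad k\to\infty,\qquad \sqrt k\,A(m)\to\lambda\in\R .
\end{equation}
\end{itemize}
Throughout, $r=-\rho$, $a_m=a(m)$, $b_m=V(m)$ and $D=d/ds$. The letter $C$ denotes a constant that may change from line to line.

The GEV distribution function with shape, location and scale $\theta=(\theta_1,\theta_2,\theta_3)$ is $e^{-\Lambda_\theta}$. We index its quantiles by the level $s=\log\Lambda_\theta(x)$:
\[
\Lambda_\theta(x)=\Big(1+\theta_1\frac{x-\theta_2}{\theta_3}\Big)^{-1/\theta_1},\qquad Q_\theta(s)=\theta_2+\theta_3\int_s^0e^{-\theta_1u}\,du,\qquad \Lambda_\theta(Q_\theta(s))=e^s .
\]
The far tail corresponds to $s\to-\infty$. Put $\theta_0=(\gamma,0,1)$ and $Q=Q_{\theta_0}$, and define
\[
W(s)=\int_s^0(-u)e^{-\gamma u}\,du,\qquad g(s)=e^{\gamma s}\big(W(s),1,Q(s)\big)^T,\qquad g_*(s)=e^{\gamma s}H(e^{-s}).
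\]
The score of the model will be $\varphi=g+g'$, and the direction of misspecification will be $\varphi_*=g_*+g_*'$. Direct differentiation gives
\begin{equation}\label{eq:ode}
D(D-\gamma)\varphi=(1,0,0)^T,\qquad D(D-\gamma)g_*=e^{rs},\qquad D(D-\gamma)\varphi_*=(1+r)e^{rs}.
\end{equation}
The components of $g$ form a basis of $\ker D^2(D-\gamma)$. So do those of $\varphi$, because $\gamma\ne-1$.

\paragraph{Selection rules.} Write $X_i=V(m/T_i)$, where the $T_i$ are independent exponential variables with mean $m$. Large observations have small $T_i$. Let $\mathcal F_t$ be generated by the variables $T_i\one\{T_i\le t\}$, $i\le n$, and by an optional independent randomization. This is what is known when the sample has been read down to the value $V(m/t)$.

A \emph{selection rule} is a family $U_1,\dots,U_n$ of $(\mathcal F_t)$-stopping times. Observation $i$ is \emph{retained} if $T_i\le U_i$ and is otherwise left-censored. In both cases we record $Z_i=V(m/(T_i\wedge U_i))$. If $F^m$ were equal to $e^{-\Lambda_\theta}$, the log-likelihood of these data would be, up to a constant,
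\begin{equation}\label{eq:lik}
L_n(\theta)=\sum_{i\text{ retained}}\log\big(-\Lambda_\theta'(Z_i)\big)-\frac1m\sum_{i=1}^n\Lambda_\theta(Z_i).
\end{equation}
As in \cite{DF19}, an MLE is a stationary point of $L_n$. Let $R_n(s)=n^{-1}\#\{i:T_i\wedge U_i\ge e^s\}$ be the proportion of observations still in play at level $s$. We ask for the following stability.
\begin{itemize}
\item[(R1)] There is a deterministic non-increasing function $p\not\equiv0$ such that $R_n(s)\to p(s)$ in probability at each continuity point of $p$.
\item[(R2)] For all $a>0$, $n^{-1}\sum_i(T_i\wedge U_i)^a=O_P(1)$. For some $\kappa>0$, with probability tending to one, all $\log(T_i\wedge U_i)$ lie in $\cT_n(\kappa):=[-\log(\kappa k\log k),\log(\kappa\log k)]$.
\end{itemize}
A \emph{profile} is a non-increasing function $p:\R\to[0,1]$, $p\not\equiv0$, with $\int e^{as}p(s)\,ds<\infty$ for all $a>0$. Profiles that agree almost everywhere are identified. By (R2) and Markov's inequality, the limit in (R1) is a profile. We write $p(s)=\pi((s,\infty))$, where $\pi$ is a measure on $\R$ of mass at most one. The \emph{threshold profiles} are $p_c=\one_{(-\infty,c)}$, $c\in\R$.

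The following rules satisfy (R1) and (R2).
\begin{itemize}
\item POT with $j\sim ke^c$ upper order statistics. Here $U_i=T_{j:n}$ and $p=p_c$.
\item BM with blocks of size $m$. Here $U_i$ is the smallest $T$ in the block of $i$, \eqref{eq:lik} is the usual GEV log-likelihood, and $p(s)=\exp(-e^s)$.
\item The $j$ largest values of each block. Here $U_i$ is the $j$-th smallest $T$ in the block of $i$, and $p(s)=\exp(-e^s)\sum_{l<j}e^{ls}/l!$.
\item Maxima of blocks of size $m/j$, left-censored at $V(me^{-c})$. Here $p(s)=\exp(-e^s/j)p_c(s)$.
\end{itemize}
Unequal blocks and thresholds that vary with time lead to mixtures of such profiles.

\subsection{Main results}

For a profile $p$, let $\mu_p(ds)=p(s)e^s\,ds$ and $\langle f_1,f_2\rangle_p=\int f_1f_2\,d\mu_p$. The information matrix $\cI=\langle\varphi,\varphi^T\rangle_p$ is finite, because $\gamma>-1/2$, and it is positive definite.

\begin{theorem}\label{th:clt}
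Assume \eqref{eq:so}, \eqref{eq:growth}, (R1) and (R2). There is $\varepsilon>0$ such that, with probability tending to one, there is exactly one MLE $\hat\theta=(\hat\gamma,\hat b,\hat a)$ for which
\[
\hat h=\sqrt k\,\Big(\hat\gamma-\gamma,\ \frac{\hat b-b_m}{a_m},\ \frac{\hat a}{a_m}-1\Big)^T
\]
has norm at most $k^\varepsilon$. It is a local maximum of $L_n$, and
\[
\hat h\ \stackrel d\longrightarrow\ N\big(\lambda\,\cI^{-1}\langle\varphi,\varphi_*\rangle_p,\ \cI^{-1}\big).
\]
\end{theorem}

The scalar quantities of interest lead to two least squares problems:
\[
\text{\emph{index problem}: }(\zeta,\alpha)=(\gamma,0);\qquad\text{\emph{endpoint problem}, for $\gamma<0$: }(\zeta,\alpha)=(0,\gamma).
\]
In each, let $\mathsf L=D(D-\zeta)$ and $\cN=\ker\mathsf L$, and let $f_a$ denote any solution of $\mathsf Lf_a=e^{as}$. The \emph{residual} of a function is what remains after subtracting its $\langle\cdot,\cdot\rangle_p$-projection on $\cN$. With $\psi$ the residual of $f_\alpha$, set
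\begin{equation}\label{eq:IKB}
I(p)=\langle\psi,\psi\rangle_p,\qquad K(p)=\langle\psi,f_r\rangle_p,\qquad B(p)=K(p)/I(p).
\end{equation}

\begin{corollary}\label{cor:scalar}
Under the assumptions of Theorem~\ref{th:clt}, the following hold.
\begin{enumerate}
\item[(a)] With $I$ and $B$ from the index problem,
\[
\sqrt k(\hat\gamma-\gamma)\stackrel d\longrightarrow N\big(\lambda(1+r)B(p),\ 1/I(p)\big).
\]
\item[(b)] Let $\rho<0$, $s_n\to-\infty$ and $s_n=o(\sqrt k)$. Estimate the extreme quantile $x_n=V(me^{-s_n})$ by $\hat x_n=Q_{\hat\theta}(s_n)$. If $\gamma\ge0$, then $\sqrt k(\hat x_n-x_n)/(a_mW(s_n))$ has the limit in (a). If $\gamma<0$, then, with $I$ and $B$ from the endpoint problem, its limit is
\[
N\left(\frac{\lambda\,r(1+r)B(p)}{(1+\gamma)(r-\gamma)},\ \frac1{(1+\gamma)^2I(p)}\right).
\]
\end{enumerate}
\end{corollary}

In every case the variance is proportional to $1/I(p)$ and the bias to $B(p)$, with factors that do not depend on the rule. The next statement is our main result.

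\begin{theorem}\label{th:opt}
Let $\gamma>-1/2$, and consider the index problem or the endpoint problem. Given a profile $p$, let $c$ be the unique number with $I(p_c)=I(p)$. Then, for every $r>0$,
\[
B(p)\ \ge\ B(p_c)\ >0,
\]
and $B(p)=B(p_c)$ only if $p=p_c$.
\end{theorem}

With the formulas of Appendix~\ref{app:A}, the index case is \eqref{eq:intro}. Combining the theorem with Corollary~\ref{cor:scalar} gives the following.

\begin{corollary}\label{cor:dom}
Consider a selection rule that satisfies (R1) and (R2), and whose profile is not a threshold profile. Fix a target, either $\gamma$ or $x_n$. There is $c$, depending only on $\gamma$, the profile and the target, such that POT with $j\sim ke^c$ order statistics has the same asymptotic variance and, for all $\rho<0$ and $\lambda\ne0$, a strictly smaller absolute asymptotic bias. For the target $\gamma$, $e^c=(1+\gamma)^2I(p)$.
\end{corollary}

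\begin{remark}
The dominating rule is feasible. Estimate $\gamma$ consistently from the $\lfloor\sqrt k\rfloor$ largest observations, for instance by Pickands' estimator \cite[Theorem 3.3.1]{dHF06}, and plug the result into $c$ to choose $j\ge\lfloor\sqrt k\rfloor$. Then $T_{j:n}$ is a stopping time. Since $c$ is continuous in $\gamma$ within each of the two problems, the rule has profile $p_c$. Thus a single estimator of $\gamma$ has an asymptotic mean square error that never exceeds that of the BM-MLE, and is smaller whenever $\rho<0$ and $\lambda\neq0$. This is the sense in which the BM-MLE is inadmissible.
\end{remark}

\begin{remark}
For POT, \eqref{eq:lik} is a censored GEV likelihood. The familiar point process likelihoods, for POT and for the $j$ largest values per block, differ from \eqref{eq:lik} by a term whose first two derivatives in the normalized parameter are $O_P(k/m)$, by Lemma~\ref{lem:deriv}. They have the same limits when $\sqrt k=o(m)$, which holds at the optimal tuning if $\rho>-1$. Accordingly, for $p=p_0$, Corollary~\ref{cor:scalar}(a) gives the variance $(1+\gamma)^2$ and the bias coefficient $(1+\gamma)/((1-\rho)(1+\gamma-\rho))$ of the generalized Pareto MLE \cite{DFdH04}. If $\rho=0$, then $B\equiv1$ in the index problem and all rules have the same bias.
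\end{remark}

\section{Theoretical comparisons: POT against the other rules}\label{sec:comp}

This section concerns the estimation of $\gamma$, with $\rho<0$. By Lemma~\ref{lem:count} below, a rule retains about $k\bar p$ observations, where $\bar p=\mu_p(\R)=\int e^\tau\pi(d\tau)$. For BM, $\bar p=1$. Items (i)--(iii) prove the orderings between the two MLEs that were observed in \cite{DF19}, and extend them to all rules and all $(\gamma,\rho)$.

\subsubsection*{(i) Asymptotic variances}
A residual has minimal norm, so \eqref{eq:thr} gives
\[
I(p)=\int\langle\psi,\psi\rangle_{p_\tau}\,\pi(d\tau)\ \ge\ \int I(p_\tau)\,\pi(d\tau)=\frac{\bar p}{(1+\gamma)^2}.
\]
Hence, for a given number of retained observations, no rule has a larger variance than POT. The residuals for the different $p_\tau$ are distinct translates of one another, so the inequality is strict unless $\pi$ sits on one point. In particular it is strict for BM.

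\subsubsection*{(ii) Asymptotic biases}
By \eqref{eq:thr}, $B(p_c)$ and $I(p_c)$ increase with $c$. Theorem~\ref{th:opt} and (i) therefore show that, for a given number of retained observations, POT has a strictly smaller bias coefficient than any rule with another profile.

\subsubsection*{(iii) Optimal mean square errors and numbers of observations}
Suppose that $A(t)$ is asymptotically proportional to $t^\rho$, and substitute $m=I(p)m'$. The asymptotic mean square error becomes
\[
\frac{m}{nI(p)}+(1+r)^2B(p)^2A(m)^2\ \sim\ \frac{m'}n+(1+r)^2\,\mathcal E(p)^2A(m')^2,\qquad \mathcal E(p)=\frac{B(p)}{I(p)^{r}}.
\]
Its minimum and the minimizing $m'$ are both proportional to $\mathcal E(p)^{2/(1+2r)}$. By \eqref{eq:intro}, $\mathcal E$ is minimal exactly at the threshold profiles. So POT has strictly the smallest optimal mean square error. At the optimum a rule retains $n\bar p/(I(p)m')$ observations, and by (i) this number is strictly the largest for POT.

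For example, let $\gamma=0$ and $\rho=-1$. POT with $2.10$ exceedances per block has the variance of BM and $0.75$ times its bias. The ratio of the optimal mean square errors is $0.83$ (Appendix~\ref{app:A}).

\subsubsection*{(iv) Serially dependent observations}
Dependence within blocks is the usual reason to prefer BM. To examine it, we state the second order condition directly for the block maximum. Let $M=\max(X_1,\dots,X_m)$, and let $Q_n(s)$ be the $\exp(-e^s)$-quantile of $(M-b_m)/a_m$. Fix $\delta>0$ with $\delta+\max(-\gamma,0)<1/2$, and put
\[
w(s)=(1+e^{\gamma s}+e^{rs})\,e^{\delta|s|}.
\]
The condition is that, for every $\kappa>0$,
\begin{equation}\label{eq:U}
\sqrt k\,e^{\gamma s}\big(Q_n(s)-Q(s)\big)=\lambda g_*(s)+o(1)\,w(s)\qquad\text{uniformly in }s\in\cT_n(\kappa).
\end{equation}
For i.i.d.\ data it follows from \eqref{eq:so} and \eqref{eq:growth}, as shown in Section~\ref{sec:tools}. It therefore also holds for moving maxima of such data, since their block maxima are i.i.d.\ block maxima with a shifted block size.

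\begin{theorem}\label{th:ts}
Let $(X_i)$ be strictly stationary, with geometrically decreasing $\beta$-mixing coefficients. Let $n=km$ with $k\to\infty$ and $k\le m^{2-\varepsilon}$ for some $\varepsilon>0$. Assume \eqref{eq:U} for some $a_m>0$, $b_m$, $\gamma>-1/2$, $\rho\le 0$ and $\lambda$. Let $\nu$ be a divisor of $m$ with $\log k\le\nu\le m^{\varepsilon/4}$. Cut the sample into $k\nu$ stretches of length $m/\nu$, delete the last $q=\lceil\log^2m\rceil$ observations of each, and let $Y_1,\dots,Y_{k\nu}$ be the maxima of what remains. Then the conclusions of Theorem~\ref{th:clt} and Corollary~\ref{cor:scalar}(a) hold
\begin{enumerate}
\item[(a)] with $p=p_c$, for POT applied to the $\lceil ke^c\rceil$ largest $Y_i$, with $\nu$ in place of $m$ in \eqref{eq:lik};
\item[(b)] with $p(s)=\exp(-e^s)$, for the ordinary BM-MLE with blocks of size $m$.
\end{enumerate}
Hence, if $\rho<0$ and $\lambda\ne0$, for a suitable $c$ the estimator of $\gamma$ in (a) has the same asymptotic variance as the one in (b) and a strictly smaller absolute bias.
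\end{theorem}

The restriction $k\le m^{2-\varepsilon}$ covers the optimal block size when $\rho>-1$. Part (b) is close to results in \cite{BS18,CPR25}. We include it so that both estimators are treated under one hypothesis, which concerns only the block maximum.

\section{Main proofs}\label{sec:proofs}

\subsection{The quantile expansion and the counting process}\label{sec:tools}

The weight $w$ has three properties that we use repeatedly. The function $w^2e^s$ is integrable at $-\infty$, vanishes there, and grows at most exponentially at $+\infty$. For some $\varepsilon>0$ and large $n$, $w\le k^{1/2-2\varepsilon}$ on $\cT_n(\kappa)$. Finally, $g$, $g_*$ and their first derivatives are $O(w)$.

For i.i.d.\ data, $Q_n(s)=(V(me^{-s})-b_m)/a_m$. Since $|A|$ is regularly varying with index $\rho$, \eqref{eq:growth} gives $k\le m^{2r+1}$ for large $n$, so $m/\log k\to\infty$. Drees' uniform inequalities \cite[Theorem 2.3.6]{dHF06} then give, for every $\delta>0$ and uniformly in $s\le\log(\kappa\log k)$,
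\begin{equation}\label{eq:drees}
\frac{Q_n(s)-Q(s)}{A(m)}=H(e^{-s})+o(1)\big\{1+|Q(s)|+e^{(r-\gamma)s+\delta|s|}\big\}.
\end{equation}
The cited theorem uses particular auxiliary functions $a_0,A_0$ and has only the last term in the braces. The other two terms allow for general $a,A$, because $A_0/A$ and $(a_0/a-1)/A$ have finite limits. Moreover, $|H(e^{-s})|$ is at most a constant times the braces. Multiplying \eqref{eq:drees} by $e^{\gamma s}$ gives \eqref{eq:U}.

We have $Q(s+d)-Q(s)=e^{-\gamma s}Q(d)$, and $Q(d)\sim-d$ as $d\to0$. So \eqref{eq:U} implies that, uniformly on $\cT_n(\kappa)$,
\begin{equation}\label{eq:d}
Q_n(s)=Q(s+d_n(s)),\qquad \sqrt k\,d_n(s)=-\lambda g_*(s)+o(1)w(s),\qquad d_n(s)\to0 .
\end{equation}

Let $N_n$ be the counting measure of the points $\log T_i$ with $i$ retained. Let $\pi_n$ be the empirical distribution of the $n$ points $\log(T_i\wedge U_i)$, so that $R_n(s)=\pi_n([s,\infty))$.

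\begin{lemma}\label{lem:count}
Assume (R1) and (R2). If $f$ is continuous and $|f|\le Cw^2$, then, in probability,
\[
\frac1k\int f\,dN_n\to\int f\,d\mu_p,\qquad\int fe^s\,d\pi_n\to\int fe^s\,d\pi .
\]
Moreover, $\ k^{-1/2}\big(\int\varphi\,dN_n-k\int\varphi R_ne^s\,ds\big)\stackrel d\longrightarrow N(0,\cI)$.
\end{lemma}

\begin{proof}
Each $T_i$ has hazard rate $1/m$, and $\one\{t\le T_i\wedge U_i\}$ is predictable. So $N_n$ has compensator $kR_n(s)e^s\,ds$. We have $R_n\le1$ and, by (R2), $R_n(s)\le e^{-as}O_P(1)$ for every $a>0$. With (R1), this gives $\int w^2|R_n-p|e^s\,ds\to0$ in probability.

On a compact interval, the compensated integral of $f$ has variance $O(k)$. Outside a large compact interval, $k^{-1}\int|f|\,dN_n$ is small in probability by Lenglart's inequality, because its compensator is small. This proves the first limit. For the second, $\pi_n\to\pi$ vaguely by (R1), $fe^s$ vanishes at $-\infty$, and (R2) controls the right tail.

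The last limit follows from Rebolledo's martingale central limit theorem \cite[Theorem II.5.1]{ABGK93}. Indeed, the predictable covariation $\int\varphi\varphi^TR_ne^s\,ds$ tends to $\cI$, and the Lindeberg term $\int|\varphi|^2\one\{|\varphi|>\epsilon\sqrt k\}R_ne^s\,ds$ tends to $0$ for each $\epsilon>0$.
\end{proof}

\subsection{Proofs of Theorem~\ref{th:clt} and Corollary~\ref{cor:scalar}}

\begin{proof}[Proof of Theorem~\ref{th:clt}]
By equivariance we may replace the data by $(Z_i-b_m)/a_m$ and work near $\theta_0$. Define
\begin{equation}\label{eq:Sl}
S(\theta,s)=\log\Lambda_\theta(Q(s)),\qquad\ell(\theta,s)=\log\big(-\Lambda'_\theta(Q(s))\big)=(1+\theta_1)S(\theta,s)-\log\theta_3 .
\end{equation}
Differentiating $Q_\theta(S)=Q(s)$ gives $\partial_\theta S=g$ at $\theta_0$. We also have $\partial_se^S=e^{\ell-\gamma s}$. Hence, at $\theta_0$,
\begin{equation}\label{eq:ids}
\partial_\theta\ell=\varphi,\qquad\partial_\theta e^S=ge^s,\qquad\partial_s\partial^2_\theta e^S=(\partial^2_\theta\ell+\varphi\varphi^T)e^s .
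\end{equation}
By (R2) and \eqref{eq:d}, with probability tending to one and up to a constant,
\[
L_n(\theta)=\int\ell(\theta,s+d_n(s))\,N_n(ds)-k\int e^{S(\theta,s+d_n(s))}\,\pi_n(ds),
\]
and both measures are carried by $\cT_n(\kappa)$. We will use the identity $\int f\,d\pi=\int f'p\,ds$ for functions $f$ that vanish at $-\infty$, and its analogue for $\pi_n$ and $R_n$.

\emph{The Hessian.} Let $|\theta-\theta_0|\le k^{\varepsilon-1/2}$. Then $|\theta-\theta_0|w+|d_n|\to0$ uniformly on $\cT_n(\kappa)$. By Lemma~\ref{lem:deriv}, $L_n$ is smooth on this ball. By the same lemma, replacing $\theta$ by $\theta_0$ and $d_n$ by $0$ changes $k^{-1}\partial_\theta^2L_n(\theta)$ by at most
\[
o(1)\Big(k^{-1}\int w^2\,dN_n+\int w^2e^s\,d\pi_n\Big)=o_P(1).
\]
Lemma~\ref{lem:count} and \eqref{eq:ids} then give, uniformly on the ball,
\begin{equation}\label{eq:hess}
k^{-1}\partial_\theta^2L_n(\theta)\to\int\partial_\theta^2\ell\,d\mu_p-\int\partial_\theta^2e^S\,d\pi=-\cI .
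\end{equation}

\emph{The score.} Expand $\varphi$ and $ge^s$ to first order in $d_n$, noting that $(ge^s)'=\varphi e^s$. By \eqref{eq:d}, $\sqrt k\,d_n^2=o(1)w$. So the remainders obey the bound displayed above, and
\begin{align*}
k^{-1/2}\partial_\theta L_n(\theta_0)={}&k^{-1/2}\Big(\int\varphi\,dN_n-k\int\varphi R_ne^s\,ds\Big)\\
&-\lambda\Big(\frac1k\int\varphi'g_*\,dN_n-\int\varphi g_*e^s\,d\pi_n\Big)+o_P(1).
\end{align*}
Since $(\varphi g_*e^s)'=(\varphi'g_*+\varphi\varphi_*)e^s$, the second bracket tends to $-\langle\varphi,\varphi_*\rangle_p$. By Lemma~\ref{lem:count},
\begin{equation}\label{eq:score}
k^{-1/2}\partial_\theta L_n(\theta_0)\stackrel d\longrightarrow N\big(\lambda\langle\varphi,\varphi_*\rangle_p,\cI\big).
\end{equation}

By \eqref{eq:hess}, with probability tending to one, $L_n$ is strictly concave on the ball. By \eqref{eq:hess} and \eqref{eq:score}, it is smaller on the boundary than at the centre. So it has exactly one stationary point in the ball. Integrating \eqref{eq:hess} gives $(\cI+o_P(1))\hat h=k^{-1/2}\partial_\theta L_n(\theta_0)$, and the theorem follows.
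\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:scalar}]
In both problems the components of $\varphi$ form a basis of $\cN+\R f_\alpha$. The coefficient of $f_\alpha$ in an element $f$ of this space is $\langle f,\psi\rangle_p/I(p)$. Since $\psi$ belongs to the space, Theorem~\ref{th:clt} shows that the coefficient of $f_\alpha$ in $\hat h^T\varphi$ converges in law to
\begin{equation}\label{eq:coef}
N\big(\lambda\langle\varphi_*,\psi\rangle_p/I(p),\ 1/I(p)\big).
\end{equation}
In the index problem, \eqref{eq:ode} shows that this coefficient is $\hat h_1$ and that $\varphi_*-(1+r)f_r\in\cN$. This proves (a).

For (b), note that $(\hat\gamma-\gamma)s_n\to0$ in probability. For $s\le0$ and $\delta<r$, the braces in \eqref{eq:drees} are $O(1+Q(s))$. Therefore
\[
\frac{\sqrt k(\hat x_n-x_n)}{a_m}=\hat h_1W(s_n)(1+o_P(1))+\hat h_2+\hat h_3Q(s_n)-\lambda H(e^{-s_n})+o(1+Q(s_n)).
\]
If $\gamma\ge0$, then $1+Q(s_n)=o(W(s_n))$ and only the first term matters. If $\gamma<0$, then $W(s_n)\to\gamma^{-2}$, and the display equals $e(\hat h)-\lambda H(\infty)+o_P(1)$, where $e(h)=h_1/\gamma^2+h_2-h_3/\gamma$. The function $h^Tg-e(h)e^{\gamma s}$ is affine in $s$. By \eqref{eq:ode}, the function $g_*-H(\infty)e^{\gamma s}-e^{rs}/(r(r-\gamma))$ is constant. So in the endpoint problem, modulo $\cN$,
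\[
h^T\varphi=\gamma^2(1+\gamma)e(h)f_\gamma,\qquad\varphi_*=\gamma^2(1+\gamma)H(\infty)f_\gamma+\frac{r(1+r)}{r-\gamma}f_r .
\]
Inserting these into \eqref{eq:coef} gives the stated limit.
\end{proof}

\subsection{Proof of Theorem~\ref{th:opt}}

In both problems $\zeta,\alpha>-1/2$ and $r>\max(\alpha,0)$. We have $\cN=\mathrm{span}\{1,z\}$ with $z(s)=\int_0^se^{\zeta u}du$, and $\cN$ is stable under $D$. The functions $z$, $f_\alpha$ and $f_r$ are exponential polynomials with exponents above $-1/2$. They are therefore square integrable for every profile, and the boundary terms at $-\infty$ vanish in all integrations by parts below.

Fix $\eta>0$ and put
\[
J(p)=K(p)-\eta I(p),\qquad v=\min_{c\in\R}J(p_c).
\]
By \eqref{eq:thr}, $J(p_c)=K(p_0)e^{(1+\alpha+r)c}-\eta I(p_0)e^{(1+2\alpha)c}$. Hence $v<0$, the minimum is attained at a single $c$, and every real $c$ is the minimizer for some $\eta$.

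\begin{lemma}\label{lem:kkt}
A profile that minimizes $J$ over all profiles is a threshold profile.
\end{lemma}

\begin{proof}
Let $p$ be a minimizer, so that $J(p)\le v<0$. Let $\psi$ and $\chi$ be the residuals of $f_\alpha$ and $f_r-\eta f_\alpha$, and put $\Phi(\tau)=\int_{-\infty}^\tau\psi\chi e^s\,ds$. Then $J(p)=\langle\psi,\chi\rangle_p=\int\Phi\,d\pi$.

\emph{Step 1: the support of $\pi$ consists of minima of $\Phi$.} For the profile $\tilde p=(1-\epsilon)p+\epsilon p_\tau$, the projections of $\psi$ and $\chi$ on $\cN$ are $O(\epsilon)$. Hence
\[
J(\tilde p)=\langle\psi,\chi\rangle_{\tilde p}+O(\epsilon^2)=J(p)+\epsilon\big(\Phi(\tau)-J(p)\big)+O(\epsilon^2).
\]
So $\Phi\ge J(p)$ everywhere, and $J(p)=\int\Phi\,d\pi\ge J(p)\pi(\R)\ge J(p)$. It follows that $\pi(\R)=1$ and that $\Phi=J(p)$ on the support of $\pi$. At each point of the support we thus have
\begin{equation}\label{eq:foc}
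\psi\chi=0,\qquad(\psi\chi)'\ge0 .
\end{equation}

\emph{Step 2: the Wronskian $\chi'\psi-\chi\psi'$ has no zero.} Let $f$ be a non-trivial linear combination of $\psi$ and $\chi$. Then $\mathsf Lf$ is a non-trivial combination of $e^{\alpha s}$ and $e^{rs}$, and has at most one real zero. As $\mathsf L=e^{\zeta s}De^{-\zeta s}D$, Rolle's theorem shows that $f$ has at most three zeros, counted with multiplicity. Likewise $\psi$ has at most two.

On the other hand, $f$ changes sign at least twice in the interior of $\{p>0\}$. Otherwise $f$, or $f\cdot(z-z(x))$ for some $x$, would have constant sign there, contrary to $f\perp\cN$. A multiple zero would leave at most one sign change, so all zeros of $f$ are simple. If the Wronskian vanished at some point, some such $f$ would have a multiple zero there.

\emph{Step 3: $\chi$ vanishes on the support of $\pi$.} By \eqref{eq:foc} the support is finite. Let $\tau^*$ be its largest point. Both zeros of $\psi$ lie in $(-\infty,\tau^*)$, so $\chi(\tau^*)=0$. The Wronskian at $\tau^*$ then equals $(\psi\chi)'(\tau^*)\ge0$. By Step 2 it is positive everywhere. At a zero of $\psi$, $(\psi\chi)'$ equals minus the Wronskian and is negative. By \eqref{eq:foc}, no zero of $\psi$ is in the support, which proves the claim.

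\emph{Step 4: a differential equation.} For $f\in\cN$, integration by parts and Step 3 give
\[
\langle\chi',f\rangle_p=\int\chi fe^\tau\,d\pi-\langle\chi,f+f'\rangle_p=0 .
\]
Thus $\chi'-r\chi\perp\cN$. Also $\mathsf L(\chi'-r\chi)=(D-r)(e^{rs}-\eta e^{\alpha s})=\eta(r-\alpha)e^{\alpha s}$. These two properties characterize a multiple of $\psi$, so
\[
\chi'-r\chi=\eta(r-\alpha)\,\psi .
\]
Suppose that the support contains two points $\tau<\tau'$. Since $\chi$ vanishes at both,
\[
0=\eta(r-\alpha)\big(\Phi(\tau')-\Phi(\tau)\big)=\int_\tau^{\tau'}(\chi'-r\chi)\chi e^s\,ds=-\Big(r+\frac12\Big)\int_\tau^{\tau'}\chi^2e^s\,ds<0 .
\]
This is impossible, so $\pi$ is a unit point mass.
\end{proof}

\begin{remark}\label{rem:one}
The same proof applies with $\mathsf L=D$, $\cN$ the constants and $\alpha=0$. All counts of zeros and sign changes of $f$ and $\psi$ drop by one.
\end{remark}

It remains to show that a minimizer exists. This is not automatic. When $\gamma>r$, a vanishing amount of mass sent to $s=+\infty$ can still determine the coefficient of $e^{\gamma s}$, and so removes one nuisance parameter.

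\begin{lemma}\label{lem:exist}
The functional $J$ attains its infimum over all profiles.
\end{lemma}

\begin{proof}
\emph{Step 1: a mixture formula.} For $x<y$, let $f^{xy}$ be $f$ minus the element of $\cN$ that agrees with $f$ at $x$ and $y$. The inner product of the residuals of two functions $f$ and $\tilde f$ is the determinant of inner products between $(1,z,f)$ and $(1,z,\tilde f)$, divided by the Gram determinant of $(1,z)$. By Andr\'eief's identity, the integral form of the Cauchy--Binet formula, this ratio is
\[
\frac{\int_{s<x<y}(z(y)-z(x))^2f^{xy}(s)\tilde f^{xy}(s)\,\mu_p(ds)\mu_p(dx)\mu_p(dy)}{\int_{x<y}(z(y)-z(x))^2\,\mu_p(dx)\mu_p(dy)} .
\]
Let $\E$ denote expectation when $(x,y)$ has the law proportional to the measure in the denominator. Then
\begin{equation}\label{eq:mix}
J(p)=\E\,J_{xy},\qquad J_{xy}=\int_{-\infty}^xf_\alpha^{xy}\,\big(f_r^{xy}-\eta f_\alpha^{xy}\big)\,d\mu_p .
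\end{equation}

\emph{Step 2: a lower bound for $J_{xy}$ that does not depend on $p$.} The error formula for linear interpolation in the variable $z$ gives, for $s<x<y$,
\[
f^{xy}(s)=\int_s^y\Gamma(u)\,\mathsf Lf(u)\,du,\qquad
\Gamma(u)=e^{-\zeta u}\times\begin{cases}z(u)-z(s),&u\le x,\\[2pt] (z(x)-z(s))\dfrac{z(y)-z(u)}{z(y)-z(x)},&u\ge x.\end{cases}
\]
Here $0\le\Gamma(u)\le\Gamma_0(s,u):=e^{-\zeta u}(z(u)-z(s))$. In particular $f_\alpha^{xy}$ and $f_r^{xy}$ are positive on $(-\infty,x)$, so $K\ge0$.

Define $u_0$ by $e^{(r-\alpha)u_0}=2\eta$. Let $\omega(s)=\int_s^{u_0}\Gamma_0(s,u)e^{\alpha u}\,du$ for $s<u_0$, and $\omega(s)=0$ otherwise. On $(-\infty,u_0)$ we have $\mathsf L\omega=e^{\alpha s}$, so $\int\omega^2e^s\,ds<\infty$.

Suppose that the integrand in \eqref{eq:mix} is negative at $s$, that is, $f_r^{xy}(s)<\eta f_\alpha^{xy}(s)$. The range $u>u_0$ then contributes at most $f_r^{xy}(s)/(2\eta)<f_\alpha^{xy}(s)/2$ to $f_\alpha^{xy}(s)$. Hence $f_\alpha^{xy}(s)\le2\omega(s)$ and $f_r^{xy}(s)\le2\eta\omega(s)$. As $p\le1$, we obtain
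\begin{equation}\label{eq:low}
J_{xy}\ge-\epsilon(x,y),\qquad\epsilon(x,y):=4\eta\int_{-\infty}^x\omega(s)^2\,\one\{f_r^{xy}(s)\le2\eta\omega(s)\}\,e^s\,ds .
\end{equation}
For fixed $s$, $f_r^{xy}(s)\ge\int_s^x\Gamma_0(s,u)e^{ru}\,du\to\infty$ as $x\to\infty$. By dominated convergence,
\begin{equation}\label{eq:xinf}
\sup_{y>x}\epsilon(x,y)\to0\qquad\text{as }x\to\infty .
\end{equation}

\emph{Step 3: reduction to a compact set of profiles.} Steps 4 and 5 will provide $T$ such that
\begin{equation}\label{eq:T}
\E[J_{xy}\mid y]>v\qquad\text{for all }y\ge T\text{ and all profiles }p.
\end{equation}
Granting this, let $p^T=p\one_{(-\infty,T)}$. By \eqref{eq:mix}, $\E[J_{xy}\mid y<T]=J(p^T)$. So $J(p)$ is a convex combination of $J(p^T)$ and a number larger than $v$. If $J(p)\le v$, it follows that $J(p^T)\le J(p)$.

There is thus a minimizing sequence of profiles $p^{(j)}$ that vanish beyond $T$ and satisfy $J(p^{(j)})\le v$. By Helly's theorem we may assume that it converges almost everywhere to a non-increasing function $p$. All the inner products then converge, by dominated convergence. If $p\equiv0$, then $J(p^{(j)})\ge-\eta\langle f_\alpha,f_\alpha\rangle_{p^{(j)}}\to0$, which contradicts $v<0$. So $p$ is a profile, $J(p^{(j)})\to J(p)$, and $p$ is a minimizer.

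\emph{Step 4: proof of \eqref{eq:T} when $r\ge\zeta$.} Since $v<0$, it suffices to show that $\epsilon(x_j,y_j)\to0$ whenever $y_j\to\infty$. We may assume that $x_j\to x\in[-\infty,\infty]$. If $x=-\infty$ the claim is clear, and if $x=\infty$ it follows from \eqref{eq:xinf}. Let $x$ be finite and $s<x$. For $u>x$, the kernel $\Gamma(u)$ converges to a fixed positive multiple of $e^{-\max(\zeta,0)u}$. As $r\ge\max(\zeta,0)$, Fatou's lemma gives $f_r^{x_jy_j}(s)\to\infty$. Dominated convergence in \eqref{eq:low} completes this case.

\emph{Step 5: proof of \eqref{eq:T} when $r<\zeta$.} This is the index problem with $0<r<\gamma$. Take $f_0=-s/\gamma$ and $f_r=-e^{rs}/(r(\gamma-r))$. Define $I^\flat$, $K^\flat$ and $J^\flat$ with these two functions, but with $\cN$ replaced by the constants. Put $v^\flat=\min_cJ^\flat(p_c)<0$. Writing $f^x=f-f(x)$, the analogue of \eqref{eq:mix} is
\[
J^\flat(p)=\frac1{\mu_p(\R)}\int J_x^\flat\,\mu_p(dx),\qquad J_x^\flat=\int_{-\infty}^xf_0^x\,(f_r^x-\eta f_0^x)\,d\mu_p .
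\]
For $f\in\{f_0,f_r\}$ and $s<x<y$,
\[
|f^{xy}(s)-f^x(s)|\le\frac{|f(y)-f(x)|}{e^{\gamma(y-x)}-1}.
\]
Because $r<\gamma$, this tends to $0$ as $y\to\infty$, uniformly in $x\le T'$, for any fixed $T'$. Hence
\begin{equation}\label{eq:flat}
J_{xy}\to J_x^\flat\quad\text{as }y\to\infty,\text{ uniformly in }x\le T'\text{ and in }p,
\end{equation}
and $J^\flat_x$ is bounded uniformly in $x\le T'$ and in $p$.

By \eqref{eq:low}, \eqref{eq:xinf} and \eqref{eq:flat}, we can fix $T'$ such that $J_{xy}$ and $J_x^\flat$ exceed $v^\flat/2$ for all $y>x\ge T'$ and all $p$. The argument of Step 3 then shows that $J^\flat$ has a minimizer. Now $J^\flat$ is a positive multiple of the functional in Remark~\ref{rem:one}, with $\eta(\gamma-r)/\gamma$ in place of $\eta$. So the minimizer is a threshold profile, and $J^\flat(p)\ge v^\flat$ for all $p$.

Given $y$, the law of $x$ is proportional to $(1-e^{\gamma(x-y)})^2\mu_p(dx)$ on $(-\infty,y)$. The squared factor tends to $1$ uniformly in $x<T'$. By \eqref{eq:flat}, as $y\to\infty$ and uniformly in $p$,
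\[
\E[J_{xy}\mid y,\ x<T']=J^\flat(p^{T'})+o(1)\ge v^\flat+o(1).
\]
The range $x\ge T'$ contributes values above $v^\flat$. So \eqref{eq:T} follows once we know that $v^\flat>v$.

For $K,I>0$, the minimum over $c$ of $Ke^{(1+r)c}-\eta Ie^c$ is $-(I^{1+r}/K)^{1/r}$ times a positive constant that depends only on $\eta$ and $r$. By \eqref{eq:thr} and \eqref{eq:thrflat}, $v^\flat>v$ is therefore equivalent to
\[
\gamma^{-2r}\Big(1-\frac r\gamma\Big)<(1+\gamma)^{-2r}\Big(1+\frac r{1+\gamma}\Big).
\]
Taking logarithms, this becomes
\[
2r\int_\gamma^{1+\gamma}\frac{du}u<\int_0^r\Big(\frac1{\gamma-u}+\frac1{1+\gamma+u}\Big)du .
\]
The integrand on the right is increasing on $[0,r]$, so the right side is at least $r(1/\gamma+1/(1+\gamma))$. This exceeds the left side, by the trapezoidal bound for the strictly convex function $1/u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:opt}]
By \eqref{eq:thr}, there is a unique $c$ with $I(p_c)=I(p)$, and $B(p_c)>0$. Choose $\eta$ such that $J(p_c)=v$. Lemmas~\ref{lem:kkt} and~\ref{lem:exist} show that the minimum of $J$ over all profiles is $v$, and that only $p_c$ attains it. So $K(p)-\eta I(p)\ge K(p_c)-\eta I(p_c)$, with equality only if $p=p_c$. Cancel the equal terms and divide by $I(p)$.
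\end{proof}

\subsection{Proof of Theorem~\ref{th:ts}}

Write $m'=m/\nu$ and $\Delta=q/m'$. The assumptions give $\sqrt k\,\Delta\to0$, and the mixing coefficient $\beta=\beta(q)$ is smaller than every negative power of $m$. Let $G$ be the distribution function of $Y_1$, and put $t(x)=-\nu\log G(x)$ and $M^-=\max(Y_1,\dots,Y_\nu)\le M$. By mixing,
\begin{equation}\label{eq:ts1}
|\Prob(M^-\le x)-e^{-t(x)}|\le\nu\beta .
\end{equation}

\emph{Step 1: the deleted observations.} We use a standard stationarity argument, as in \cite{OB87}. Let $M_{[j]}=\max(X_1,\dots,X_j)$, with $M_{[0]}=-\infty$. If $iq\le m'-q$, then
\[
\Prob(M_{[m'-q]}\le x<M_{[m']})\le\Prob(M_{[iq]}\le x<M_{[(i+1)q]}).
\]
Summing over $0\le i\le\lfloor m'/q\rfloor-2$ shows that the left side is at most $2\Delta(1-G(x))$ for large $n$.

If $M^-\le x<M$, then in some stretch $j$ the value $x$ is exceeded, but only by deleted observations, and $Y_i\le x$ for all $i\ne j,j+1$. These events concern groups of observations separated by at least $q$. Hence
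\[
\Prob(M^-\le x<M)\le2\nu\Delta(1-G(x))G(x)^{\nu-2}+\nu^2\beta.
\]
Since $\nu\ge\log k$, it follows that, whenever $t(x)\le\kappa\log k$,
\begin{equation}\label{eq:ts2}
\Prob(M^-\le x<M)\le C\Delta\,t(x)e^{-t(x)}+\nu^2\beta .
\end{equation}

\emph{Step 2: transfer of \eqref{eq:U}.} Let $b_m+a_mQ_n^-(s)$ be the $\exp(-e^s)$-quantile of $G^\nu$. Let $s\in\cT_n(\kappa)$ and $t_0=e^s$. Uniformly in such $s$, we have $\Delta t_0\to0$ and $\nu^2\beta=o(\Delta t_0e^{-t_0})$. Take $C'$ large. If $t(x)\le t_0$, then \eqref{eq:ts1} and \eqref{eq:ts2} give
\[
\Prob(M\le x)\ge e^{-t_0}(1-C\Delta t_0)-2\nu^2\beta\ge\exp(-t_0e^{C'\Delta}).
\]
Conversely, if $\Prob(M\le x)\ge\exp(-t_0e^{-C'\Delta})$, then $t(x)\le t_0$ by \eqref{eq:ts1}. Therefore
\[
Q_n(s+C'\Delta)\le Q_n^-(s)\le Q_n(s-C'\Delta).
\]
As $\Delta=o(k^{-1/2})$, the function $Q_n^-$ satisfies \eqref{eq:U} as well.

\emph{Step 3: proof of (a).} By Berbee's coupling lemma \cite{Be79}, the $Y_i$ coincide with i.i.d.\ variables of law $G$ outside an event of probability at most $k\nu\beta\to0$. The proof of Theorem~\ref{th:clt} used \eqref{eq:so} only through \eqref{eq:U}. It therefore applies to these variables, with $\nu$ in place of $m$ and $Q_n^-$ in place of $Q_n$. This proves (a). It also gives \eqref{eq:hess} and \eqref{eq:score}, with $p(s)=\exp(-e^s)$, for the GEV likelihood of the maxima $M_1^-,\dots,M_k^-$ of $\nu$ consecutive $Y_i$.

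\emph{Step 4: proof of (b).} Let $M_i$ be the ordinary block maxima. Write $M_i=b_m+a_mQ(s_i)$ and $M_i^-=b_m+a_mQ(s_i^-)$, so that $s_i\le s_i^-$. By \eqref{eq:d} for $Q_n$ and $Q_n^-$, \eqref{eq:ts1} and a union bound, with probability tending to one all these levels are well defined and lie in $\cT_n(3)$.

A block at level $s$ contributes $\ell(\theta,s)-e^{S(\theta,s)}$ to the likelihood. By Lemma~\ref{lem:deriv}, on the ball $|\theta-\theta_0|\le k^{\varepsilon-1/2}$ of Theorem~\ref{th:clt}, the scores and the Hessians of the two samples differ by at most
\[
C\int_{\cT_n(3)}w(s)^2(1+e^s)\,\#\{i:M_i^-\le b_m+a_mQ(s)<M_i\}\,ds .
\]
By \eqref{eq:d} for $Q_n^-$, $t(b_m+a_mQ(s))=e^{s+o(1)}$ uniformly on $\cT_n(3)$. By \eqref{eq:ts2}, the expectation of the last display is at most
\[
Ck\Delta\int w(s)^2(1+e^s)\,e^s\exp(-e^s/2)\,ds+o(1)=o(\sqrt k).
\]
So \eqref{eq:hess} and \eqref{eq:score} hold for the ordinary block maxima, which proves (b). The last assertion follows from Theorem~\ref{th:opt}. \qed

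\appendix

\section{Formulas for the information and the bias}\label{app:A}

We have $\langle e^{as},e^{bs}\rangle_{p_c}=e^{(1+a+b)c}/(1+a+b)$. By Cauchy's determinant formula, the residuals of $e^{as}$ and $e^{bs}$ with respect to distinct exponentials $e^{\xi s}$, $\xi\in\Xi$, have inner product
\[
\frac{e^{(1+a+b)c}}{1+a+b}\prod_{\xi\in\Xi}\frac{(a-\xi)(b-\xi)}{(1+a+\xi)(1+b+\xi)} .
\]
Take $\Xi=\{0,\zeta\}$ and $f_a=e^{as}/(a(a-\zeta))$. Coinciding exponents are handled by continuity, since the solution of $\mathsf Lf_a=e^{as}$ with a double zero at $0$ depends continuously on $(a,\zeta)$. We get
\begin{equation}\label{eq:thr}
\begin{aligned}
I(p_c)&=\frac{e^{(1+2\alpha)c}}{(1+2\alpha)(1+\alpha)^2(1+\alpha+\zeta)^2},\\
K(p_c)&=\frac{e^{(1+\alpha+r)c}}{(1+\alpha+r)(1+\alpha)(1+\alpha+\zeta)(1+r)(1+r+\zeta)} .
\end{aligned}
\end{equation}
In the index problem, $I(p_c)=e^c/(1+\gamma)^2$ and $B(p_c)=(1+\gamma)e^{rc}/((1+r)^2(1+\gamma+r))$. Taking $\Xi=\{0\}$ gives the quantities needed in Lemma~\ref{lem:exist}:
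\begin{equation}\label{eq:thrflat}
I^\flat(p_c)=\frac{e^c}{\gamma^2},\qquad K^\flat(p_c)=\frac{e^{(1+r)c}}{\gamma(\gamma-r)(1+r)^2}.
\end{equation}

For BM, $\mu_p$ is the law of the logarithm of a standard exponential variable. Its cumulants are $\kappa_2\approx1.6449$, $\kappa_3\approx-2.4041$ and $\kappa_4\approx6.4939$. When $\gamma=0$ and $r=1$,
\[
I(p)=\tfrac14\big(\kappa_4+2\kappa_2^2-\kappa_3^2/\kappa_2\big)\approx2.098,\qquad K(p)=-\kappa_3/(2\kappa_2)\approx0.731 .
\]
So $B(p)\approx0.348$, whereas the threshold with the same information has $B(p_c)=I(p)/8\approx0.262$.

\section{Bounds for derivatives of the likelihood}\label{app:B}

\begin{lemma}\label{lem:deriv}
There are $c_0,C>0$ with the following property. If $s_0\in\R$, $|s-s_0|\le1$ and $|\theta-\theta_0|\le c_0/w(s_0)$, then the functions in \eqref{eq:Sl} are well defined and smooth. Moreover, for $0\le i\le2$ and $1\le j\le3$,
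\[
|\partial_s^i\partial_\theta^j\ell(\theta,s)|\le Cw(s_0)^j,\qquad|\partial_s^i\partial_\theta^je^{S(\theta,s)}|\le Ce^{s_0}w(s_0)^j .
\]
\end{lemma}

\begin{proof}
Let $s$ and $\theta$ be complex, with $|s-s_0|\le2$ and $|\theta-\theta_0|\le2c_0/w(s_0)$. Note that $1+s_0^2+e^{\gamma s_0}\le Cw(s_0)$. If $\gamma\ne0$, then
\[
S(\theta,s)=\frac\gamma{\theta_1}s-\frac1{\theta_1}\log\big(1+\epsilon_1+\epsilon_2e^{\gamma s}\big),\qquad\epsilon_1=\frac{\theta_1}{\gamma\theta_3}-1,\quad\epsilon_2=-\epsilon_1-\frac{\theta_1\theta_2}{\theta_3},
\]
and $\epsilon_1,\epsilon_2=O(|\theta-\theta_0|)$. If $\gamma=0$, then
\[
S(\theta,s)=-\theta_1^{-1}\log(1-\theta_1y)=y+O(|\theta_1||y|^2),\qquad y=(s+\theta_2)/\theta_3 .
\]
In both cases, for $c_0$ small, $S$ is holomorphic on this set and $|S-s|\le C$, uniformly in $s_0$. Hence $|\ell-(1+\gamma)s|\le C$ and $|e^S|\le Ce^{s_0}$ there. Cauchy's estimates give the stated bounds.
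\end{proof}

\begin{thebibliography}{99}

\bibitem{ABGK93} P.K. Andersen, \O. Borgan, R.D. Gill and N. Keiding. {\em Statistical Models Based on Counting Processes}. Springer, New York, 1993.

\bibitem{BdH74} A.A. Balkema and L. de Haan. Residual life time at great age. {\em Ann. Probab.}, 2:792--804, 1974.

\bibitem{BD26} L.R. Belzile and A.C. Davison. How long should a block be? Preprint arXiv:2605.12760, 2026.

\bibitem{Be79} H.C.P. Berbee. {\em Random Walks with Stationary Increments and Renewal Theory}. Mathematisch Centrum, Amsterdam, 1979.

\bibitem{B84} \O. Borgan. Maximum likelihood estimation in parametric counting process models, with applications to censored failure time data. {\em Scand. J. Statist.}, 11:1--16, 1984.

\bibitem{BH25} A. B\"ucher and E. Haufs. Extreme value analysis based on blockwise top-two order statistics. Preprint arXiv:2502.15036, 2025.

\bibitem{BS18s} A. B\"ucher and J. Segers. Inference for heavy tailed stationary time series based on sliding blocks. {\em Electron. J. Stat.}, 12:1098--1125, 2018.

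\bibitem{BS18} A. B\"ucher and J. Segers. Maximum likelihood estimation for the Fr\'echet distribution based on block maxima extracted from a time series. {\em Bernoulli}, 24:1427--1462, 2018.

\bibitem{BZ21} A. B\"ucher and C. Zhou. A horse race between the block maxima method and the peak-over-threshold approach. {\em Statist. Sci.}, 36:360--378, 2021.

\bibitem{CPR25} D.L. Carl, S.A. Padoan and S. Rizzelli. Asymptotic theory for the likelihood-based block maxima method in time series. Preprint arXiv:2506.17448, 2025.

\bibitem{CDM85} S. Cs\"org\H{o}, P. Deheuvels and D. Mason. Kernel estimates of the tail index of a distribution. {\em Ann. Statist.}, 13:1050--1077, 1985.

\bibitem{C73} C. Cunnane. A particular comparison of annual maxima and partial duration series methods of flood frequency prediction. {\em J. Hydrol.}, 18:257--271, 1973.

\bibitem{dHF06} L. de Haan and A. Ferreira. {\em Extreme Value Theory: An Introduction}. Springer, New York, 2006.

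\bibitem{DF19} C. Dombry and A. Ferreira. Maximum likelihood estimators based on the block maxima method. {\em Bernoulli}, 25:1690--1723, 2019. arXiv:1705.00465.

\bibitem{DFdH04} H. Drees, A. Ferreira and L. de Haan. On maximum likelihood estimation of the extreme value index. {\em Ann. Appl. Probab.}, 14:1179--1201, 2004.

\bibitem{EJ90} B. Efron and I.M. Johnstone. Fisher's information in terms of the hazard rate. {\em Ann. Statist.}, 18:38--62, 1990.

\bibitem{FdH15} A. Ferreira and L. de Haan. On the block maxima method in extreme value theory: PWM estimators. {\em Ann. Statist.}, 43:276--298, 2015.

\bibitem{G58} E.J. Gumbel. {\em Statistics of Extremes}. Columbia University Press, New York, 1958.

\bibitem{HCBK05} G. Hofmann, E. Cramer, N. Balakrishnan and G. Kunert. An asymptotic approach to progressive censoring. {\em J. Statist. Plann. Inference}, 130:207--227, 2005.

\bibitem{KS66} S. Karlin and W.J. Studden. {\em Tchebycheff Systems: With Applications in Analysis and Statistics}. Interscience, New York, 1966.

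\bibitem{KW60} J. Kiefer and J. Wolfowitz. The equivalence of two extremum problems. {\em Canad. J. Math.}, 12:363--366, 1960.

\bibitem{OB87} G.L. O'Brien. Extreme values for stationary and Markov sequences. {\em Ann. Probab.}, 15:281--291, 1987.

\bibitem{OZ20} J. Oorschot and C. Zhou. All block maxima method for estimating the extreme value index. Preprint arXiv:2010.15950, 2020.

\bibitem{P75} J. Pickands III. Statistical inference using extreme order statistics. {\em Ann. Statist.}, 3:119--131, 1975.

\bibitem{PW83} P. Prescott and A.T. Walden. Maximum likelihood estimation of the parameters of the three-parameter generalized extreme-value distribution from censored samples. {\em J. Statist. Comput. Simul.}, 16:241--250, 1983.

\bibitem{S86} R.L. Smith. Extreme value theory based on the $r$ largest annual events. {\em J. Hydrol.}, 86:27--43, 1986.

\bibitem{S87} R.L. Smith. Estimating tails of probability distributions. {\em Ann. Statist.}, 15:1174--1207, 1987.

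\end{thebibliography}
\end{document}
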